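\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb R}{\rm P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\scal}{{\rm scal}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\supp}{{\rm supp}}

\title{Scalar curvature bounds from the mod 2 index\\
with applications to non-orientable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Llarull's theorem gives a sharp bound on the scalar curvature of a closed spin manifold which admits an area non-increasing map of non-zero degree to the unit sphere. On a non-orientable manifold the degree is only defined modulo $2$, and it vanishes on the orientation cover. This paper proves that an odd degree nevertheless forces the same bound, provided that the manifold has a ${\rm Pin}^-$ structure. This proviso always holds in dimension three. The constant is optimal in all dimensions $n\geq 3$. The result extends to maps into products of strictly convex hypersurfaces, to complete manifolds and to the mean curvature of fill-ins. The proofs use the parity of the kernel of a real skew-adjoint Dirac operator on a flat circle bundle.
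\end{abstract}

\section{Introduction}
\label{sec-intro}

Llarull's theorem \cite{Lla} concerns a closed connected Riemannian manifold $M$ of dimension $n\geq 3$ and a smooth map $f:M\to\SM^n$ to the unit sphere with three properties:

\vspace{.2cm}

\noindent $\bullet$ The scalar curvature of $M$ satisfies $\scal\geq n(n-1)$.

\vspace{.1cm}

\noindent $\bullet$ The map $f$ does not increase the area of any surface.

\vspace{.1cm}

\noindent $\bullet$ The manifold $M$ is spin, in particular oriented, and $f$ has non-zero degree.

\vspace{.2cm}

\noindent The conclusion is that $f$ is an isometry. By Hopf's theorem, the degree condition just says that $f$ is not null-homotopic. In this form it also makes sense for non-orientable $M$. There are then exactly two homotopy classes of maps to $\SM^n$, distinguished by the parity of the number of preimages of a regular value. One is thus led to ask whether this parity suffices for Llarull's inequality. The main result answers this for ${\rm Pin}^-$ manifolds, which are those whose Stiefel-Whitney classes satisfy $w_2+w_1^2=0$:

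\vspace{.2cm}

\noindent $\bullet$ If $M$ is a closed connected non-orientable ${\rm Pin}^-$ manifold with $\scal\geq n(n-1)$, then every area non-increasing map $M\to\SM^n$ is null-homotopic.

\vspace{.2cm}

\noindent This is Corollary~\ref{coro-Llarull} below. For $n\geq 3$ the constant cannot be lowered on any such manifold which admits positive scalar curvature. An orientable ${\rm Pin}^-$ manifold is spin, and every $3$-manifold is ${\rm Pin}^-$. Together with Llarull's theorem, one therefore obtains a statement free of topological assumptions in dimension three: an area non-increasing map from a closed connected $3$-manifold with $\scal\geq 6$ to $\SM^3$ is null-homotopic or an isometry. Manifolds without a ${\rm Pin}^-$ structure, such as $\RP^4$, are not covered, and for them the question is left open here.

\vspace{.2cm}

The example $M=\RP^6$, with an arbitrary metric, shows both the difficulty and the remedy. The lift of $f$ to the double cover $\SM^6$ is invariant under an orientation reversing involution. Its degree is hence zero, and so is the integer index used by Llarull. Consider instead $X=(\SM^6\times\SM^1)/\ZM_2$, where $\ZM_2$ acts antipodally on the sphere and by a reflection on the circle. This is a spin manifold. It is locally a Riemannian product of $M$ with a circle and has the same scalar curvature as $M$. If $f$ has odd degree, a generic fiber of $X\to M\to\SM^6$ consists of an odd number of circles, each carrying exactly one harmonic spinor. This parity is seen by the mod $2$ index of Atiyah and Singer \cite{AS1,AS2}, which Hitchin \cite{Hit} first used as an obstruction to positive scalar curvature. What has to be shown is that it can be detected without any loss in Llarull's curvature estimate.

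\vspace{.2cm}

Let us compare this with earlier work. Goette and Semmelmann \cite{GoS} extended Llarull's theorem to targets $N$ with non-negative curvature operator and Euler characteristic $\chi(N)\neq0$. Closest to the present paper is the work of Tony \cite{Ton}, who allows non-orientable manifolds and a degree with values in real $K$-theory. His maps have to satisfy $w_1(M)=f^*w_1(N)$, so that $M$ is orientable when $N$ is a sphere. Moreover, his hypothesis is that $\chi(N)$ times the degree does not vanish, which for a sphere excludes all degrees of order two. Odd-dimensional spheres are treated by spectral flow in \cite{LSW,Bar}, and products of convex hypersurfaces by index theory for families in \cite{LZ,FSS}, for oriented manifolds. B\"ar and Zeidler \cite{BZ} showed that the degree condition cannot be weakened to surjectivity when $n\geq3$. Llarull's theorem for non-spin manifolds is the subject of \cite{WWXZ}. The hypersurface methods in that direction require control of lengths and, to our knowledge, have not produced the sharp inequality for areas. Other torsion obstructions to positive scalar curvature appear in \cite{GH}, and mod $2$ invariants of contracting maps to spheres are used in \cite{KS}.

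\vspace{.2cm}

Section~\ref{sec-core} contains the analytic part, a sharp inequality for spin manifolds mapping to a product of spheres with fibers of non-trivial mod $2$ index. Section~\ref{sec-nonor} applies it to non-orientable manifolds which are closed, complete, or compact with boundary, and ends with examples.

\section{Scalar curvature bounds from the mod 2 index}
\label{sec-core}

\subsection{Maps to products of spheres}
\label{sec-setup}

All manifolds and maps are smooth. Let $f$ be a map between Riemannian manifolds, and let $\lambda_1,\lambda_2,\ldots$ be the singular values of $df$ at a point. With $\|\cdot\|_1$ denoting the trace norm, set
$$
a(f)\;=\;\sum_{i\neq j}\lambda_i\lambda_j\;=\;2\,\|\Lambda^2df\|_1\;.
$$
The map is area non-increasing if $\lambda_i\lambda_j\leq 1$ for all $i\neq j$. On a manifold of dimension $n\geq2$ this implies $a(f)\leq n(n-1)$, with equality only at points where $df$ is invertible. For a continuous function $V$ on a closed Riemannian manifold $X$, let
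$$
E_X(V)\;=\;\inf\Big\{\int_X\big(|du|^2+Vu^2\big)\;\Big|\;u\in H^1(X)\,,\;\int_Xu^2=1\Big\}
$$
be the ground state energy. If $X$ is connected and $V\geq 0$, then $E_X(V)\leq 0$ forces $V=0$.

\vspace{.2cm}

The target will be a product of unit spheres
$$
\Pi\;=\;\SM^{n_1}\times\cdots\times\SM^{n_r}\;,\qquad n_i\geq1\;,\qquad n=n_1+\ldots+n_r\;.
$$
The components of a map $f:X\to\Pi$ are denoted by $f_1,\ldots,f_r$, and $p=(1,0,\ldots,0)$ is the base point of each sphere.

\begin{defini}
A smooth function $h:X\to\RM$ is called admissible for $f$ if $f_1=p$ on a neighborhood of $\supp(h)$. The associated potential is
\begin{equation}
\label{eq-potential}
V_{f,h}\;=\;\frac14\Big(\scal-\sum_{i=1}^ra(f_i)\Big)\;+\;h^2-|dh|\;.
\end{equation}
\end{defini}

The function $h=0$ is always admissible, and other choices are only needed in Section~\ref{sec-complete}.

\vspace{.2cm}

For $m\equiv1$ mod $8$ there are $m$ anti-commuting real symmetric matrices of size $2^{(m-1)/2}$ which square to $\one$. Hence a closed spin manifold $X$ of dimension $m$ has a real spinor bundle of this rank, on which tangent vectors $v$ act by symmetric endomorphisms $\gamma(v)$ with $\gamma(v)^2=|v|^2$. For a real vector bundle $G$ with a metric connection, the twisted Dirac operator $D_G=\sum_j\gamma(e_j)\nabla_{e_j}$ is real and skew-adjoint. Set
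$$
\Ind_2(D_G)\;=\;\dim_\RM\Ker(D_G)\;\mbox{\rm mod}\;2\;.
$$
For the trivial line bundle this is the spin bordism invariant $\alpha(X)\in\ZM_2$. It does not change when the orientation is reversed.

\begin{defini}
Let $X$ be a closed spin manifold with $\dim(X)-n$ positive and congruent to $1$ modulo $8$, and let $y$ be a regular value of $f:X\to\Pi$. The normal bundle of $Z=f^{-1}(y)$ is trivialized by $df$, so that $Z$ inherits a spin structure. The $\alpha$-degree of $f$ is $\alpha(f)=\alpha(Z)$.
\end{defini}

By bordism invariance, $\alpha(f)$ is independent of $y$.

\begin{theo}
\label{theo-core}
Let $X$ be a closed Riemannian spin manifold of dimension $n+8l+1$ with $l\geq0$, and let $f:X\to\Pi$ satisfy $\alpha(f)=1$. Then for every admissible $h$
$$
E_X(V_{f,h})\;\leq\;0\;.
$$
\end{theo}

The inequality is sharp. Indeed, the projection $\Pi\times\SM^1\to\Pi$ has $\alpha$-degree $1$ for the periodic spin structure on the circle, and its potential $V_{f,0}$ vanishes. The scheme of the proof is Llarull's \cite{Lla}, including the enlargement of the target by means of long circles. For integer degrees, pointwise and spectral forms of the estimate go back to Listing \cite{Lis} and Gromov \cite{Gr1,Gr2}, and the use of a function $h$ follows \cite{Zha,CZ}. The point requiring care is the twisting bundle. It has to be real and has to represent an odd multiple of the generator of reduced real $K$-theory. The difference of the two half-spinor bundles of an even-dimensional sphere is divisible by two and is of no use here.

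\subsection{The parity of the kernel}
\label{sec-parity}

The following fact is due to Atiyah and Singer \cite{AS1}. The proof is the Kramers type pairing of eigenvectors, as used for example in \cite{GSB}.

\begin{proposi}
\label{prop-parity}
Let $B$ be a real skew-adjoint elliptic operator of first order on a closed manifold, and let $K$ be a skew-symmetric bundle endomorphism. Then the kernels of $B$ and $B+K$ have the same dimension modulo $2$.
\end{proposi}

\noindent {\bf Proof.} Set $B_t=B+tK$. On the eigenspace of $B_t^*B_t=-B_t^2$ for an eigenvalue $\mu>0$, the real operator $\mu^{-1/2}B_t$ squares to $-\one$. This eigenspace thus has even dimension. Consequently, for each $\mu>0$, the number of eigenvalues of $B_t^*B_t$ in $[0,\mu)$ has the parity of $\dim\Ker(B_t)$. If $\mu$ is not an eigenvalue at $t_0$, this number is constant for $t$ close to $t_0$.
\hfill $\Box$

\subsection{The twisting bundle and its index}
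\label{sec-bundle}

Let $N$ be a positive multiple of $8$, and let $\Gamma_0,\ldots,\Gamma_N$ be anti-commuting real symmetric matrices of size $2^{N/2}$ which square to $\one$. Write $\Gamma(y)=\sum_jy_j\Gamma_j$. The projections
$$
P(y)\;=\;\tfrac12\,\big(\one+\Gamma(y)\big)\;,\qquad y\in\SM^N\;,
$$
define a real vector bundle $W$ over $\SM^N$ with the metric connection $Pd$. This is a real half-spinor bundle. Its curvature is
\begin{equation}
\label{eq-curv}
R^W(u,v)\;=\;P\,[dP(u),dP(v)]\,P\;=\;\tfrac14\,[\Gamma(u),\Gamma(v)]\,P\;.
\end{equation}
Let $W^0$ be the trivial flat bundle with fiber $W_p$. In this and the next subsection, all $n_i$ are supposed to be multiples of $8$. Denoting the bundles over $\SM^{n_i}$ by $W_i$ and $W_i^0$, we set
\begin{equation}
\label{eq-G}
G\;=\;\bigotimes_{i=1}^r\,f_i^*\big(W_i\oplus W_i^0\big)\;.
\end{equation}

Two classical results will be used. First, $[W]-[W^0]$ generates $\widetilde{KO}(\SM^N)\cong\ZM$ and is, up to a sign, the direct image of $1$ under the inclusion of a point \cite{ABS}. Second, on a closed spin manifold $X$ of dimension $1$ mod $8$, the number $\Ind_2(D_G)$ is the image of $[G]$ under the direct image map $KO(X)\to KO^{-1}({\rm pt})=\ZM_2$, see \cite{AS2} or \cite[\S II.7 and \S III.16]{LM}.

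\begin{proposi}
\label{prop-index}
If all $n_i$ are multiples of $8$, then $\Ind_2(D_G)=\alpha(f)$.
\end{proposi}

\noindent {\bf Proof.} Note that $\dim(X)\equiv1$ mod $8$. Let $\beta\in KO(\Pi)$ be the exterior product of the classes $[W_i]-[W_i^0]$. Then $[G]-f^*\beta$ is divisible by $2$, so that $[G]$ and $f^*\beta$ have the same direct image in $\ZM_2$. As Thom classes are multiplicative, $\pm\beta$ is the direct image of $1$ under the inclusion of a regular value $y$ into $\Pi$. By naturality of the Thom class, $\pm f^*\beta$ is the direct image of $1$ under the inclusion of $Z=f^{-1}(y)$ into $X$, with normal bundle trivialized by $df$. Direct images are functorial. Hence the direct image of $f^*\beta$ in $\ZM_2$ equals that of $1\in KO(Z)$, which is $\alpha(Z)$.
\hfill $\Box$

\subsection{The curvature estimate}
\label{sec-estimate}

\begin{proposi}
\label{prop-eight}
Theorem~{\rm\ref{theo-core}} holds if all $n_i$ are multiples of $8$.
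\end{proposi}

\noindent {\bf Proof.} The Schr\"odinger-Lichnerowicz formula \cite[\S II.8]{LM} reads
$$
-D_G^2\;=\;\nabla^*\nabla+\frac{\scal}{4}-\sum_{i=1}^r{\cal R}_i\;,
\qquad
{\cal R}_i\;=\;\sum_{j<k}\gamma(e_j)\gamma(e_k)\otimes R^{W_i}(df_i\,e_j,df_i\,e_k)\;.
$$
Here $R^{W_i}$ acts in the $i$th factor of \eqref{eq-G}, and as zero on $W_i^0$. The endomorphism ${\cal R}_i$ does not depend on the orthonormal basis $(e_j)$. For fixed $i$, choose the basis such that the vectors $df_i\,e_j$ are orthogonal with lengths $\lambda_j$. By \eqref{eq-curv} the summand with indices $j,k$ has norm at most $\frac12\lambda_j\lambda_k$. Therefore $\|{\cal R}_i\|\leq\frac14\,a(f_i)$.

\vspace{.1cm}

Let $Q$ be the parallel involution of $G$ which equals $\one$ on $W_1$ and $-\one$ on $W_1^0$ in the first factor. Near $\supp(h)$ this factor is the trivial flat bundle with fiber $(W_1)_p\oplus(W_1)_p$. There $J(v,v')=(-v',v)$ defines a parallel skew-symmetric endomorphism of $G$ with $J^2=-\one$ and $JQ=-QJ$. Thus
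$$
B\;=\;Q\,D_G+h\,J
$$
is a real skew-adjoint operator defined on all of $X$, and
$$
B^*B\;=\;-D_G^2+h^2-Q\,\gamma(dh)\,J\;.
$$
As $\Ker(QD_G)=\Ker(D_G)$, Propositions~\ref{prop-parity} and \ref{prop-index} show that $\Ker(B)$ has odd dimension. Let $\psi\neq0$ be in this kernel. Then
$$
0\;=\;\|B\psi\|^2\;\geq\;\int_X\big(|\nabla\psi|^2+V_{f,h}\,|\psi|^2\big)\;.
$$
By Kato's inequality, $u=|\psi|$ satisfies $|du|\leq|\nabla\psi|$. Hence $E_X(V_{f,h})\leq0$.
\hfill $\Box$

\subsection{Spheres of arbitrary dimension}
\label{sec-suspension}

\begin{proposi}
\label{prop-smash}
For $m,k\geq1$ there is a map $\Phi:\SM^m\times\TM^k\to\SM^{m+k}$ such that:

\vspace{.1cm}

\noindent {\rm (i)} For each $t\in\TM^k$, the differential of $\Phi(\,\cdot\,,t)$ is an isometry times a number in $[0,1]$.

\vspace{.1cm}

\noindent {\rm (ii)} One has $\Phi(p,t)=p$ for all $t$.

\vspace{.1cm}

\noindent {\rm (iii)} Every point other than $p$ is a regular value with exactly one preimage, and $\Phi(x,0)\neq p$ for $x\neq p$.
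\end{proposi}

\noindent {\bf Proof.} For $x=(x_0,x')\in\RM\oplus\RM^m$ and a unit vector $w=(w_0,w')\in\RM\oplus\RM^k$ with $w_0\geq0$, set
$$
\Psi(x,w)\;=\;\big(\,1+w_0^2(x_0-1)\,,\;w_0\,x'\,,\;w_0(x_0-1)\,w'\,\big)\;\in\;\RM\oplus\RM^m\oplus\RM^k\;.
$$
Expanding gives $|\Psi(x,w)|^2-1=w_0^2(|x|^2-1)$. For fixed $w$, the map is affine in $x$ and its linear part is $w_0$ times an isometry. It takes the value $p$ if $x=p$ or $w_0=0$. Moreover, $\Psi$ is a diffeomorphism from $(\SM^m\setminus\{p\})\times\{w_0>0\}$ onto $\SM^{m+k}\setminus\{p\}$. Its inverse at $(y_0,y',y'')$ is
$$
w\;=\;\frac{(1-y_0,-y'')}{|(1-y_0,-y'')|}\;,\qquad
x_0\;=\;1-\frac{1-y_0}{w_0^2}\;,\qquad x'\;=\;\frac{y'}{w_0}\;.
$$
Now choose a smooth function $\varphi:[0,\infty)\to[0,\frac\pi2]$ with $\varphi(s)=s$ near $0$, with $\varphi'>0$ on $[0,1)$ and with $\varphi=\frac\pi2$ on $[1,\infty)$. For $t\in[-2,2]^k$ put
$$
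w(t)\;=\;\Big(\cos\varphi(|t|)\,,\;\sin\varphi(|t|)\,\frac{t}{|t|}\Big)\;,\qquad
\Phi(x,t)\;=\;\Psi(x,w(t))\;.
$$
Since $\Phi=p$ for $|t|\geq1$, this defines a map on $\SM^m\times\TM^k$ with $\TM^k=(\RM/4\ZM)^k$. It has the three properties because $w$ maps the open unit ball diffeomorphically onto $\{w_0>0\}$.
\hfill $\Box$

\begin{lemma}
\label{lem-fiber}
Let $\pi:Y\to X$ be a fiber bundle of closed Riemannian manifolds which is a Riemannian product over small open subsets of $X$. Then $E_X(V)\leq E_Y(V\circ\pi)$.
\end{lemma}

\noindent {\bf Proof.} For a smooth function $u$ on $Y$, let $\bar u(x)$ be the $L^2$-norm of $u$ on the fiber over $x$. This is a Lipschitz function. By the Cauchy-Schwarz inequality, $|d\bar u|^2$ is almost everywhere bounded by the fiber integral of $|du|^2$. Hence $\bar u$ has the same norm as $u$ and no larger energy.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-core}. Choose $k_i\geq1$ such that $n_i+k_i$ is a multiple of $8$, and let $\Phi_i$ be the corresponding maps of Proposition~\ref{prop-smash}. Equip $Y=X\times\TM^{k_1}\times\cdots\times\TM^{k_r}$ with a product spin structure and with the product metric in which the flat tori are dilated by a factor $\ell\geq1$. Define $F=(F_1,\ldots,F_r)$ by
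$$
F_i(x,t_1,\ldots,t_r)\;=\;\Phi_i(f_i(x),t_i)\;\in\;\SM^{n_i+k_i}\;.
$$
Let $y$ be a regular value of $f$ with $y_i\neq p$ for all $i$. By (iii), the point with components $\Phi_i(y_i,0)$ is a regular value of $F$ with preimage $f^{-1}(y)\times\{0\}$. The normal framing of this preimage differs from the product framing by a constant matrix. Thus $\alpha(F)=\alpha(f)=1$. By (ii), the function $h$, viewed on $Y$, is admissible for $F$.

\vspace{.1cm}

On vectors tangent to $X$, the differential $dF_i$ is $df_i$ followed by an isometry and a factor in $[0,1]$, due to (i). On vectors tangent to the tori its norm is $O(1/\ell)$. Hence $a(F_i)\leq a(f_i)+O(1/\ell)$ uniformly on $Y$. As $Y$ has the scalar curvature of $X$, it follows that $V_{f,h}\leq V_{F,h}+C/\ell$, with $C$ independent of $\ell$. Lemma~\ref{lem-fiber} and Proposition~\ref{prop-eight} now give
$$
E_X(V_{f,h})\;\leq\;E_Y(V_{F,h})+\frac C\ell\;\leq\;\frac C\ell\;.
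$$
It remains to let $\ell\to\infty$.
\hfill $\Box$

\section{Scalar curvature bounds for non-orientable manifolds}
\label{sec-nonor}

\subsection{${\rm Pin}^-$ manifolds and their circle bundles}
\label{sec-pin}

Let $M$ be a Riemannian manifold of dimension $n$, and let $L=\Lambda^nTM$ be its orientation line bundle. The Whitney formula gives
$$
w_1(TM\oplus L)\;=\;0\;,\qquad w_2(TM\oplus L)\;=\;w_2(M)+w_1(M)^2\;.
$$
One calls $M$ a ${\rm Pin}^-$ manifold if the last class vanishes, that is, if $TM\oplus L$ admits a spin structure \cite{KT}. By the Wu formula this holds for all manifolds of dimension at most three. The double of a compact ${\rm Pin}^-$ manifold $\Omega$ is again ${\rm Pin}^-$, since it is the boundary of $\Omega\times[0,1]$ after rounding the corners.

\vspace{.2cm}

Let $\widetilde M$ be the orientation cover of $M$, with deck transformation $\tau$. Set
\begin{equation}
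\label{eq-X}
X\;=\;(\widetilde M\times\SM^1)\,/\sim\;,\qquad(x,\theta)\,\sim\,(\tau x,-\theta)\;,
\end{equation}
with the metric induced by the product metric. The projection $\pi:X\to M$ is a circle bundle which is locally a Riemannian product. The same bundle appears in the identification of ${\rm Pin}^-$ bordism with the reduced spin bordism of $\RP^\infty$, see \cite{ABP,KT}.

\begin{proposi}
\label{prop-circle}
Let $M$ be a closed ${\rm Pin}^-$ manifold of dimension $n$. Then $X$ has a spin structure such that, for every $f:M\to\Pi$, the $\alpha$-degree of $f\circ\pi$ is the degree of $f$ modulo $2$.
\end{proposi}

\noindent {\bf Proof.} The vector field $\partial_\theta$ changes sign under the identification in \eqref{eq-X}. The vertical tangent bundle of $X$ is therefore $\pi^*L$, and $TX=\pi^*(TM\oplus L)$. Choose a spin structure on $TM\oplus L$ and pull it back to $X$.

\vspace{.1cm}

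For a regular value $y$ of $f$, the preimage under $f\circ\pi$ is the union of the circles $C_x=\pi^{-1}(x)$ with $f(x)=y$. An oriented orthonormal basis of $T_xM\oplus L_x$ with last vector in $L_x$ yields a framing of $TX$ along $C_x$. This framing lifts to a closed loop in the spin structure, because along $C_x$ both are pulled back from the point $x$. Its last vector is the unit tangent of $C_x$. The other vectors differ by a constant matrix from the normal framing given by $d(f\circ\pi)$. Hence the tangent framing of $C_x$ lifts to a closed loop in the induced spin structure. Spinors on $C_x$ are thus periodic real functions and the Dirac operator is $\pm\partial_\theta$. Its kernel is one-dimensional, so that each point of $f^{-1}(y)$ contributes $1$ to $\alpha(f\circ\pi)$.
\hfill $\Box$

\subsection{Closed manifolds}
\label{sec-closed}

\begin{theo}
\label{theo-main}
Let $M$ be a closed Riemannian ${\rm Pin}^-$ manifold of dimension $n$, and let $f:M\to\Pi$ have odd degree. Then $E_M(V_{f,h})\leq0$ for every admissible $h$. In particular, if $M$ is connected and
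$$
\scal\;\geq\;\sum_{i=1}^ra(f_i)\;,
$$
then equality holds everywhere.
\end{theo}

\noindent {\bf Proof.} The function $h\circ\pi$ is admissible for $f\circ\pi$. As $X$ is locally the product of $M$ with a circle, one has $V_{f\circ\pi,h\circ\pi}=V_{f,h}\circ\pi$. By Proposition~\ref{prop-circle} and Theorem~\ref{theo-core}, the ground state energy of this potential is at most $0$. Lemma~\ref{lem-fiber} implies the first claim. The second is the case $h=0$.
\hfill $\Box$

\begin{coro}
\label{coro-Llarull}
Let $M$ be a closed connected non-orientable ${\rm Pin}^-$ manifold of dimension $n$ with $\scal\geq n(n-1)$. Then every area non-increasing map $f:M\to\SM^n$ is null-homotopic.
\end{coro}

\noindent {\bf Proof.} Otherwise $f$ has odd degree by Hopf's theorem. As $\scal\geq n(n-1)\geq a(f)$, Theorem~\ref{theo-main} gives $a(f)=n(n-1)$. Hence $df$ is invertible everywhere and pulls the orientation of $\SM^n$ back to $M$. This is a contradiction.
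\hfill $\Box$

\vspace{.2cm}

The trace norm in Theorem~\ref{theo-main} makes it possible to treat targets of variable curvature as well. The following is a counterpart for odd degree of results in \cite{LZ,FSS}.

\begin{coro}
\label{coro-convex}
Let $N=N_1\times\cdots\times N_r$, where $N_i\subset\RM^{n_i+1}$ is a closed connected hypersurface of dimension $n_i\geq2$ with positive definite second fundamental form. Let $M$ be a closed connected non-orientable ${\rm Pin}^-$ manifold of the same dimension as $N$. If $f:M\to N$ is area non-increasing and of odd degree, then $\scal_M<\scal_N\circ f$ at some point.
\end{coro}

\noindent {\bf Proof.} Suppose that $\scal_M\geq\scal_N\circ f$. The Gauss maps $\nu_i:N_i\to\SM^{n_i}$ are diffeomorphisms, and the Gauss equation states that $a(\nu_i)=\scal_{N_i}$. Since $\Lambda^2df_i$ is a contraction, each singular value of $\Lambda^2d\nu_i\circ\Lambda^2df_i$ is bounded by the corresponding one of $\Lambda^2d\nu_i$. Thus $a(\nu_i\circ f_i)\leq\scal_{N_i}\circ f_i$. Theorem~\ref{theo-main}, applied to the map with components $\nu_i\circ f_i$, forces equality in all these bounds. Multiplying the singular values gives $\det\big(\Lambda^2df_i\,(\Lambda^2df_i)^*\big)=1$, so that the contraction $(\Lambda^2df_i)^*$ is an isometry.

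\vspace{.1cm}

Fix a point of $M$ and let $T=df^*$. The contraction $\Lambda^2T$ is isometric on each $\Lambda^2TN_i$. These subspaces are therefore orthogonal to its kernel. Suppose that $Tv=0$ for a vector $v$ with a component $v_i\neq0$. Choose a unit vector $u\in TN_i$ orthogonal to $v_i$. Then $v\wedge u$ is in the kernel of $\Lambda^2T$, but $\langle v\wedge u,v_i\wedge u\rangle=|v_i|^2\neq0$. Consequently $T$ is injective. Hence $df$ is invertible everywhere and $M$ is orientable, a contradiction.
\hfill $\Box$

\subsection{Complete manifolds}
\label{sec-complete}

If $f:M\to\SM^n$ equals $p$ outside a compact set, its degree modulo $2$ is defined by means of a regular value other than $p$. For spin manifolds and integer degrees, results of the following type are due to Zhang \cite{Zha}, see also \cite{CZ,LSW}.

\begin{theo}
\label{theo-complete}
Let $M$ be a complete connected non-compact ${\rm Pin}^-$ manifold of dimension $n\geq2$. Let $f:M\to\SM^n$ be equal to $p$ outside a compact set and have odd degree. If $\scal\geq a(f)$, then $\scal=a(f)$. In particular, if $f$ is area non-increasing and $\scal\geq n(n-1)$ on $\supp(df)$, then the scalar curvature is negative somewhere.
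\end{theo}

\noindent {\bf Proof.} Suppose that $U=\frac14(\scal-a(f))$ is non-negative and not identically zero. Let $A$ be the closure of $\{f\neq p\}$. Choose a compact connected smooth domain $K$ whose interior contains $A$ and a point with $U>0$. By the Poincar\'e inequality there is $c>0$ with
\begin{equation}
\label{eq-Poincare}
\int_K\big(|du|^2+Uu^2\big)\;\geq\;2c\int_Ku^2\;,\qquad u\in H^1(K)\;.
\end{equation}
Let $\chi$ be a smooth function which vanishes near $A$ and equals $1$ near the closure of $M\setminus K$. Fix $\epsilon>0$ with $\epsilon|d\chi|\leq c$. By completeness there is a smooth proper function $\rho\geq0$ with $|d\rho|\leq1$ and $\rho=0$ on $K$. Let $\Omega$ be a compact smooth domain containing $\{\rho\leq3/\epsilon\}$ in its interior. Its double $\widehat\Omega$ is a closed ${\rm Pin}^-$ manifold. Extend the metric smoothly from $\Omega$ to $\widehat\Omega$, and extend $f$ by the constant $p$. The degree is still odd.

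\vspace{.1cm}

Next choose $b\geq\epsilon$ such that $b^2+\frac14\scal\geq1$ on $\widehat\Omega$. There is a smooth function $\eta:[0,\infty)\to[\epsilon,b]$ with $\eta(0)=\epsilon$, with $0\leq\eta'\leq\frac12\eta^2$ and with $\eta=b$ on $[3/\epsilon,\infty)$. Indeed, one only needs $1/\eta$ to decrease from $1/\epsilon$ to $1/b$ with slope at most $\frac12$ in absolute value. Set $h=\chi\cdot(\eta\circ\rho)$ on $\Omega$ and $h=b$ on $\widehat\Omega\setminus\Omega$. This function is admissible, and
$$
V_{f,h}\;\geq\;U-c\;\mbox{ on }K\;,\qquad
V_{f,h}\;\geq\;\tfrac12\,\epsilon^2\;\mbox{ on }\Omega\setminus K\;,\qquad
V_{f,h}\;\geq\;1\;\mbox{ on }\widehat\Omega\setminus\Omega\;.
$$
With \eqref{eq-Poincare} this gives $E_{\widehat\Omega}(V_{f,h})>0$, contradicting Theorem~\ref{theo-main}.

\vspace{.1cm}

For the last claim, suppose that $\scal\geq0$. Then $\scal\geq a(f)$, and hence equality holds. The continuous function $a(f)$ thus equals $n(n-1)$ on the non-empty compact set $\supp(df)$ and vanishes elsewhere. This is impossible on a connected non-compact manifold.
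\hfill $\Box$

\subsection{Manifolds with boundary}
\label{sec-boundary}

Let $H$ denote the mean curvature of the boundary, normalized such that $H=n-1$ for the unit ball in $\RM^n$. The next result extends Gromov's inequality for spin fill-ins \cite{Gr1}, see also \cite{Lot,Bar}. As in \cite{Gr1}, it is deduced from the closed case by doubling.

\begin{theo}
\label{theo-boundary}
Let $M$ be a compact connected ${\rm Pin}^-$ manifold of dimension $n\geq2$ with $\scal\geq0$, and let $f:\partial M\to\SM^{n-1}$ have odd degree. If $H\geq\|df\|_1$, then $H=\|df\|_1$ and $\scal=0$. In particular, if $\partial M$ is non-orientable and $f$ is $1$-Lipschitz, then $\min H<n-1$.
\end{theo}

\noindent {\bf Proof.} Near the boundary, write the metric as $dt^2+g_t$ with $t$ the distance to $\partial M$. On the double $\widehat M$ use the signed distance $s$, so that $t=|s|$. Fix a smooth odd non-decreasing function $\theta_1$ which equals $\frac\pi2$ on $[1,\infty)$. For small $\delta>0$ set $\theta(s)=\theta_1(s/\delta)$, and let $\rho$ be the even function with $\rho'=\sin\theta$ and $\rho(s)=|s|$ for $|s|\geq\delta$. On the strip $S_\delta=\{|s|\leq\delta\}$ one has $0<\rho\leq\delta$ and $0\leq\rho''\leq C/\delta$, and $\int\rho''\,ds=2$. On this strip use the metric and the map
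$$
ds^2+g_{\rho(s)}\;,\qquad F(s,x)\;=\;\big(\sin\theta(s)\,,\;\cos\theta(s)\,f(x)\big)\;\in\;\SM^n\;.
$$
Outside the strip keep the given metric and let $F=\pm p$. This yields a smooth metric on $\widehat M$ and a smooth map of odd degree.

\vspace{.1cm}

In the scalar curvature of a metric $ds^2+k_s$, the only term containing a second derivative in $s$ is $-{\rm tr}(k_s^{-1}\partial_s^2k_s)$. Since ${\rm tr}(g_t^{-1}\partial_tg_t)=-2H+O(t)$, it follows that $\scal=2\rho''H+O(1)$ on $S_\delta$, uniformly in $\delta$. The singular values of $dF$ are $\theta'$ and $\cos\theta$ times those of $df$ with respect to $g_\rho$. As $\theta'\cos\theta=\rho''$, this gives $a(F)=2\rho''\|df\|_1+O(1)$. Therefore
$$
V_{F,0}\;=\;\tfrac12\,\rho''\,\big(H-\|df\|_1\big)+O(1)\;\mbox{ on }S_\delta\;,
\qquad
V_{F,0}\;=\;\tfrac14\,\scal\;\mbox{ elsewhere}\;.
$$
By Theorem~\ref{theo-main}, the normalized ground states $u_\delta$ satisfy
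\begin{equation}
\label{eq-ground}
\int_{\widehat M}|du_\delta|^2
\;+\;\frac14\int_{\widehat M\setminus S_\delta}\scal\;u_\delta^2
\;+\;\frac12\int_{S_\delta}\rho''\big(H-\|df\|_1\big)u_\delta^2
\;\leq\;C\int_{S_\delta}u_\delta^2\;,
\end{equation}
and all terms on the left are non-negative. The metrics converge uniformly as $\delta\to0$. Hence the $u_\delta$ are bounded in $H^1$, and a subsequence converges in $L^2$. Along it the right side of \eqref{eq-ground} tends to $0$. Thus the subsequence converges in $H^1$ to a non-zero constant. By the trace theorem, its restrictions to the slices $\{s\}\times\partial M$ converge in $L^2$, uniformly for small $|s|$. Passing to the limit in \eqref{eq-ground} shows
$$
\frac12\int_M\scal\;+\;\int_{\partial M}\big(H-\|df\|_1\big)\;\leq\;0\;,
$$
which is the first claim. If $f$ is $1$-Lipschitz and $H\geq n-1$, one concludes that $\|df\|_1=n-1$. Then $f$ is a local isometry and $\partial M$ is orientable.
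\hfill $\Box$

\subsection{Examples}
\label{sec-examples}

On surfaces, the Gauss-Bonnet formula gives a better constant than Corollary~\ref{coro-Llarull}. In higher dimensions no improvement is possible, even on a fixed manifold.

\begin{proposi}
\label{prop-sharp}
Let $M$ be a closed connected manifold of dimension $n\geq3$ which admits positive scalar curvature. For every $\epsilon>0$ there are a metric on $M$ with $\scal\geq n(n-1)-\epsilon$ and a $1$-Lipschitz map $M\to\SM^n$ of odd degree.
\end{proposi}

\noindent {\bf Proof.} We use the construction of Gromov and Lawson \cite{GL} in the following form, see also \cite{BD}. If two closed manifolds of dimension at least three have $\scal>\kappa$, then their connected sum has a metric with $\scal>\kappa$ which agrees with the given ones outside arbitrarily small balls.

\vspace{.1cm}

For $\delta>0$, choose a $(1+\delta)$-Lipschitz map $\SM^n\to\SM^n$ of degree one which is constant on a small ball. Scale a metric on $M$ such that $\scal>n(n-1)$, and attach $M$ to $\SM^n$ inside this ball. This gives a metric on $\SM^n\#M\cong M$ with $\scal>n(n-1)-\delta$, to which the map extends by a constant. Multiplying the metric by $(1+\delta)^2$ and taking $\delta$ small concludes the proof.
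\hfill $\Box$

\vspace{.2cm}

Thus, for a closed connected non-orientable ${\rm Pin}^-$ manifold of dimension $n\geq3$ which admits positive scalar curvature,
$$
\sup\,\min_M\,\scal\;=\;n(n-1)\;,
$$
where the supremum runs over all metrics allowing an area non-increasing map to $\SM^n$ that is not null-homotopic. The supremum is not attained. Examples are $\RP^2\times\SM^1$, the non-orientable linear $\SM^{n-1}$-bundles over the circle, and $\RP^{4k+2}$ for $k\geq1$. For the real projective spaces of dimension $n\geq3$, the situation is as follows:

\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$n$ mod $4$ & $0$ & $1$ & $2$ & $3$\\
\hline\hline
degree takes values in & $\ZM_2$ & $\ZM$ & $\ZM_2$ & $\ZM$\\
\hline
$w_2+w_1^2$ & $\neq0$ & $\neq0$ & $0$ & $0$\\
\hline
sharp area inequality & not covered & \cite{Lla} on the cover & Corollary~\ref{coro-Llarull} & \cite{Lla}\\
\hline
\end{tabular}
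\end{center}

\noindent The first column shows where the argument stops. These manifolds are ${\rm Pin}^+$, namely $w_2=0$, so that it is $TM\oplus L\oplus L\oplus L$ which carries a spin structure. The analogue of \eqref{eq-X} then has $3$-tori as fibers, and $KO^{-3}({\rm pt})=0$ leaves no index to work with.

\end{document}
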